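\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\fit}{\mathsf{FIT}}
\newcommand{\lra}{\mathsf{LRA}}
\newcommand{\euc}[1]{\|#1\|_{\mathrm{euc}}}
\newcommand{\test}[1]{\|#1\|_{\mathrm{test}}}

\title{Constant-Factor Hardness of the\\ Subspace Distortion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is $\NP$-hard to approximate, to within any constant factor, the
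largest ratio between the $\ell_2$ and $\ell_1$ norms on a given subspace of~$\R^N$.
The best previous result assumed that $\NP$ has no randomized quasi-polynomial-time
algorithms (Bhattiprolu, 2026).
Following Bri\"et, Regev, and Saket (FOCS'15), our proof uses a norm as a dictatorship
test on a linear space of Label Cover assignments. The norm we need is close to a
maximum of logarithmically many Euclidean norms, and we realize it as a quotient of a
subspace of $\ell_1$ of polynomial dimension.
We also show that entrywise $\ell_1$ low-rank approximation and $\ell_1$ hyperplane
fitting are $\NP$-hard to approximate to within any constant factor.
\end{abstract}

\section{Introduction}

In 1977, Kashin~\cite{Kashin} and Figiel, Lindenstrauss, and Milman~\cite{FLM}
discovered that $\R^N$ has subspaces of dimension proportional to $N$ on which the
$\ell_1$ and $\ell_2$ norms agree, after scaling, up to a constant factor. The
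quantity they bounded is the \emph{distortion} of a nonzero subspace
$X\subseteq\R^N$,
\begin{equation}\label{eq:distortion}
\Delta(X)=\max_{y\in X\setminus\{0\}}\frac{\sqrt N\,\|y\|_2}{\|y\|_1}\,.
\end{equation}
It lies between $1$ and $\sqrt N$, and it is small when every vector in $X$ spreads
its mass over many coordinates. A random subspace of dimension $N/2$ has constant
distortion with high probability, and matching this with explicit subspaces became a
well-known challenge (see~\cite{GLR}).

The \emph{subspace distortion problem} asks for the value~\eqref{eq:distortion}, given
a rational basis of~$X$. It is an analytic counterpart of the minimum distance problem
for linear codes, in which the number of nonzero coordinates of $y$ is replaced by the
more robust quantity $\|y\|_1^2/\|y\|_2^2$.

\paragraph{Algorithmic applications.}
An approximation algorithm for~\eqref{eq:distortion} would let one check that a
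randomly chosen subspace is as good as it is supposed to be. This matters in compressed
sensing: if the kernel of a measurement matrix has distortion $\Delta$, then $\ell_1$
minimization recovers every signal with fewer than $N/(4\Delta^2)$ nonzero
entries~\cite{KT}. The problem is also a special case of fitting a subspace to data
while minimizing the sum of the errors instead of the sum of their squares, a standard
way to limit the influence of outliers. We return to this below.

\paragraph{Hardness of approximation.}
Problems that ask for an approximately sparse vector in a subspace have resisted
$\NP$-hardness proofs. For the ratio between the $\ell_4$ and $\ell_2$ norms, Barak et
al.~\cite{BBHKSZ} ruled out constant factors assuming either the Exponential Time
Hypothesis or the Small-Set Expansion Hypothesis. For exact sparsity, Bhattiprolu,
Guruswami, Lee, and Ren~\cite{BGLR} showed that every constant factor is $\NP$-hard
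under randomized reductions. For the distortion itself, the strongest result is a very
recent one of Bhattiprolu~\cite{Bha}. He ruled out almost-polynomial factors, assuming
that $\NP$ is not contained in randomized quasi-polynomial time. To our knowledge, no
constant factor greater than one was known to be $\NP$-hard, even under randomized
reductions.

\paragraph{Our result.}
We show that every constant factor is $\NP$-hard. All reductions in this paper are
deterministic.

\begin{theorem}\label{thm:main}
For any constants $K\ge1$ and $\eta\in(0,1]$ it is $\NP$-hard to approximate the
distortion of a subspace $X\subseteq\R^N$ to within a factor $K$, even if $X$ has
codimension at most $N^\eta$.
\end{theorem}

Under stronger assumptions the same reduction gives larger factors. The first part of
the next theorem is a deterministic counterpart of the result of~\cite{Bha}.

\begin{theorem}\label{thm:large}
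If $\NP$ is not contained in deterministic quasi-polynomial time, then for no
$\delta>0$ can the distortion be approximated in polynomial time to within a factor
$2^{(\log N)^{1-\delta}}$. If
$\NP\not\subseteq\bigcap_{\delta>0}\mathsf{DTIME}(2^{n^\delta})$, then there is a
$\gamma>0$ such that it cannot be approximated in polynomial time to within a factor
$N^{\gamma/\log\log N}$.
\end{theorem}

\paragraph{Fitting in the $\ell_1$ norm.}
Theorem~\ref{thm:main} also settles the constant-factor approximability of two problems
from robust linear algebra. In the first, we are given points
$b_1,\dots,b_N\in\R^d$, the rows of a matrix~$B$, and look for the hyperplane through
the origin with the least total distance to them. Its cost is
\begin{equation}\label{eq:fit}
\fit(B)=\min_{\|x\|_2=1}\|Bx\|_1\,,
\end{equation}
which is also the inradius of the zonotope $\sum_i[-b_i,b_i]$. If $\ell_1$ is replaced
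by $\ell_p$ for a fixed $p>2$, the problem has a constant-factor approximation
algorithm~\cite{DTV}, and that factor is optimal unless $\mathsf P=\NP$~\cite{GRSW}.
For $1\le p<2$, Clarkson and Woodruff~\cite{CW} proved $\NP$-hardness of a factor
$1+1/\mathrm{poly}(d)$.

\begin{theorem}\label{thm:fit}
For any constant $K\ge1$ it is $\NP$-hard to approximate $\fit(B)$ to within a
factor~$K$.
\end{theorem}

The second problem is \emph{entrywise $\ell_1$ low-rank approximation}. Given a matrix
$M$ and an integer $k$, it asks for
\begin{equation}\label{eq:lra}
\lra(M,k)=\min_{\mathrm{rank}(M')\le k}\ \sum_{i,j}|M_{ij}-M'_{ij}|\,.
\end{equation}
Gillis and Vavasis~\cite{GV} proved that computing this value exactly is $\NP$-hard.
Song, Woodruff, and Zhong~\cite{SWZ} gave an efficient algorithm whose approximation
factor is polynomial in $k$ and logarithmic in the size of $M$, and they ruled out a
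factor $1+o(1)$ under the Exponential Time Hypothesis. Ban et al.~\cite{BBBKLW} gave an
approximation scheme for constant $k$. For unbounded $k$ they ruled out constant factors
for the $\ell_p$ version with $1<p<2$, assuming the Small-Set Expansion Hypothesis.

\begin{theorem}\label{thm:lra}
For any constant $K\ge1$ it is $\NP$-hard to approximate $\lra(M,k)$ to within a
factor~$K$, where $k$ is part of the input.
\end{theorem}

\paragraph{Techniques.}
Our starting point is the reduction that Bri\"et, Regev, and Saket~\cite{BRS}, building
on~\cite{GRSW}, used for the non-commutative Grothendieck problem. It involves no long
code. Each vertex $v$ of a Label Cover instance receives a vector $a_v$, labels
correspond to standard basis vectors, the constraints become linear equations, and the
dictatorship test is a norm. The key step in~\cite{BRS} is to find, inside the trace
class, a norm that behaves like the \emph{maximum} of an $\ell_2$ norm and an
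$\ell_\infty$ norm. It is built from a Clifford algebra and random fourth roots of unity.

We keep this framework but invert the ratio, so that the Euclidean norm is the one being
maximized. We also add a homogenizing coordinate $t$; the insight that an affine gadget
can make the $\ell_2/\ell_1$ ratio measure closeness to a discrete set is due to
Bhattiprolu~\cite{Bha}. Inverting the ratio opens a new way to cheat. Vectors of length
$h$ on a $1/h^2$ fraction of the $n$ vertices add a constant to the Euclidean norm, but
only $O(1/h)$ to the average of a norm applied to each vertex separately. Such a spike
becomes visible when $\|a_v\|_2^2$ is averaged over blocks of a suitable size. Since $h$
is unknown, we must inspect $k\approx\log n$ block sizes.

One could add up the tests for the $k$ sizes, but each would then have weight $1/k$ and
the gap would tend to zero. We take their maximum instead. The resulting test is a dyadic
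maximal function, and the reverse weak-type inequality of Stein~\cite{Stein} shows that
it charges all spikes at a constant rate. What we need, then, is to express
\[
\max\{|t|,\|b_1\|_2,\dots,\|b_k\|_2\}
\]
approximately by an $\ell_1$ norm in dimension $2^{O(k)}\mathrm{poly}(n)$. Since the
$\ell_1$ norm is being minimized, we are free to introduce auxiliary variables, that is,
to take quotients.

For scalars $b_j$ this is easy. For vectors, a natural attempt is to map each $b_j$ to a
random signed sum of its coordinates and take the pointwise maximum of these $k$
functions. This loses a factor $\sqrt{\log k}$, because signed sums are not uniformly
bounded. We would like a copy of Euclidean space on which the $L_1$ and $L_\infty$ norms
are comparable. The real span of the Clifford matrices used in~\cite{BRS} is one, but it
consists of matrices. Our commutative substitute is a martingale form of Paley's theorem
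on lacunary coefficients~\cite{Paley}, again over the fourth roots of unity. Each vector
$b$ has a family of representing functions. All of them have $L_1$ norm at least
$\|b\|_2/2$, and one of them is bounded by $2\|b\|_2$ (Lemma~\ref{lem:paley}). Both facts
are classical. Our contribution is to combine them with a short linear sketch, which
yields a test of polynomial size (Lemma~\ref{lem:test}) and hence a constant gap. Tensor
powers then amplify the gap.

\paragraph{Open questions.}
We do not know whether a factor $N^{\Omega(1)}$ is $\NP$-hard, or whether it is hard to
recognize subspaces of \emph{constant} distortion. Our test relies on a property of
$\ell_1$ (Lemma~\ref{lem:cube}) and gives nothing for the ratio $\ell_q/\ell_p$ with
$p>1$. In particular, we leave open the $\NP$-hardness of approximating the $2\to4$ norm
to within a constant.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation and recalls Label Cover.
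Section~\ref{sec:general} derives a constant gap from any test with three stated
properties. Section~\ref{sec:scalar} constructs such a test for scalars, as a warm-up, and
Section~\ref{sec:euclid} constructs it for vectors. Section~\ref{sec:ratio} proves
Theorems~\ref{thm:main} and~\ref{thm:large}, and Section~\ref{sec:fit} proves
Theorems~\ref{thm:fit} and~\ref{thm:lra}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\|y\|_p=(\sum_i|y_i|^p)^{1/p}$. Expectations and
probabilities over a finite set or multiset refer to the uniform distribution.
Approximating a value to within a factor $K$ means returning a number between the value
and $K$ times the value. For matrices $A,B$ with the same number of columns, let
\begin{equation}\label{eq:opt}
\opt(A,B)=\inf\big\{\rho\ge0:\ \|Az\|_2\le\rho\,\|Bz\|_1\text{ for all }z\big\}\,.
\end{equation}

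\paragraph{Norms given by $\ell_1$-programs.}
An \emph{$\ell_1$-program} for a norm $\nu$ on $\R^d$ consists of auxiliary real
variables $z$, homogeneous linear equations in $(x,z)$, and linear forms
$\phi_1,\phi_2,\dots$ in $(x,z)$, finitely many of each and all with rational
coefficients, such that for every $x\in\R^d$,
\[
\nu(x)=\inf\Big\{\sum_i|\phi_i(x,z)|:\ (x,z)\text{ satisfies the equations}\Big\}\,.
\]
Thus $\nu$ is the norm of a quotient of a subspace of $\ell_1$. Programs can be combined
in polynomial time in three ways. We can substitute rational linear forms for the
coordinates of $x$. We can take a positive rational combination of programs, giving each
its own auxiliary variables. We can impose further equations and take the infimum over
some coordinates, by declaring them auxiliary.

\paragraph{Limited independence.}
For fixed $\ell$ one can list, in time polynomial in $d$, a multiset of vectors
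$\sigma\in\{-1,1\}^d$ whose coordinates are unbiased and $\ell$-wise
independent~\cite{ABI}. A polynomial of degree at most $\ell$ in $\sigma$ has the same
expectation as under full independence. So if $\ell\ge4$ is even, $x\in\R^d$ is a unit
vector, and $W=\langle\sigma,x\rangle$, then
\begin{equation}\label{eq:moments}
\Exp[W^2]=1\,,\qquad \Exp[W^4]\le3\,,\qquad \Exp[W^\ell]\le\ell^{\ell/2}\,,\qquad
\frac1{\sqrt3}\le\Exp|W|\le1\,.
\end{equation}
The lower bound follows from H\"older's inequality,
$\Exp[W^2]\le(\Exp|W|)^{2/3}(\Exp[W^4])^{1/3}$.

\paragraph{Label Cover.}
An instance of Label Cover consists of a regular graph $G=(V,E)$, label sets $[L]$ and
$[L']$, and two maps $\pi_{ev},\pi_{ew}:[L]\to[L']$ for each edge $e=(v,w)$. A labeling
$\Lambda:V\to[L]$ \emph{satisfies} $e$ if $\pi_{ev}(\Lambda(v))=\pi_{ew}(\Lambda(w))$. We
use the following consequence of the PCP theorem. It is a special case of the theorem
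from~\cite{GRSW} stated in~\cite[Section~2]{BRS}, whose smoothness guarantee we do not
need.

\begin{theorem}\label{thm:lc}
There are constants $L,L'$ for which it is $\NP$-hard to distinguish the following two
kinds of Label Cover instances.
\begin{itemize}
\item (YES) Some labeling satisfies every edge.
\item (NO) Each labeling satisfies fewer than half of the edges.
\end{itemize}
\end{theorem}

\section{Hardness from a general test norm}\label{sec:general}

The next theorem isolates what we need from the test. Its upper bound and its lower bound
in terms of $|t|$ must nearly match, but the lower bound in terms of the vectors may lose
a constant factor. Throughout this section we fix the constants
\[
\eps=2^{-20},\qquad \theta=2^{-6},\qquad \lambda=2^{10},\qquad
\beta=1+\tfrac78\theta^2\,,
\]
which we have not tried to optimize.

\begin{theorem}\label{thm:general}
Suppose that for all positive integers $k,d$ there is a norm $\nu$ on
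$\R\times(\R^d)^k$ such that
\begin{itemize}
\item $\nu(t,b_1,\dots,b_k)\le(1+\eps)\max\{|t|,\|b_1\|_2,\dots,\|b_k\|_2\}$,
\item $\nu(t,b_1,\dots,b_k)\ge\max\{|t|,\frac18\|b_1\|_2,\dots,\frac18\|b_k\|_2\}$, and
\item an $\ell_1$-program for $\nu$ can be computed in time $2^{O(k)}\mathrm{poly}(d)$.
\end{itemize}
Then there are a constant $c>1$ and a polynomial-time map from Label Cover instances to
pairs $(A,B)$ of rational matrices, such that $c\le\opt(A,B)\le2$ for YES instances and
$\opt(A,B)\le1$ for NO instances.
\end{theorem}

\subsection{The hardness reduction}

Fix a Label Cover instance and let $n=|V|$. Let $\mathcal H$ be the space of tuples
$x=(t,(a_v)_{v\in V})$, with $t\in\R$ and $a_v\in\R^L$, that satisfy
\begin{align}
\sum_{i\in[L]}a_v(i)&=t&&\text{for all }v\in V,\label{eq:mass}\\
\sum_{i\in\pi_{ev}^{-1}(i')}a_v(i)&=\sum_{i\in\pi_{ew}^{-1}(i')}a_w(i)
&&\text{for all }e=(v,w)\in E\text{ and }i'\in[L'].\label{eq:edge}
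\end{align}
The equations~\eqref{eq:edge} are those of~\cite{GRSW,BRS}. With each $x\in\mathcal H$ we
associate the function $g(v)=\|a_v\|_2^2$ on~$V$.

Let $k=\lceil\log_2n\rceil+1$. Define partitions $\mathcal P_1,\dots,\mathcal P_k$ of $V$
as follows. The first is $\{V\}$. To obtain $\mathcal P_{j+1}$, split each block of
$\mathcal P_j$ that is not a singleton into two parts whose sizes differ by at most one.
Each part has at least a third of the size of the block it came from, and $\mathcal P_k$
consists of singletons. Write $I_j(v)$ for the block of $\mathcal P_j$ containing $v$, and
define the \emph{maximal function}
\[
g^*(v)=\max_{j\in[k]}\ \Exp_{w\in I_j(v)}[g(w)]\,.
\]

Let $d=nL$. Let $b^v_j\in\R^d$ be obtained from $(a_w)_{w\in V}$ by replacing $a_w$ with
zero for $w\notin I_j(v)$ and dividing by $\lceil|I_j(v)|^{1/2}\rceil$. This is a rational
linear function of $x$, and
\begin{equation}\label{eq:blocks}
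\tfrac12\sqrt{g^*(v)}\le\max_{j\in[k]}\|b^v_j\|_2\le\sqrt{g^*(v)}\,.
\end{equation}
We compare the following two norms on $\mathcal H$:
\[
\euc{x}=\big(t^2+\theta^2\,\Exp[g]\big)^{1/2},\qquad
\test{x}=\tfrac12\,\Exp_{v}\|a_v\|_1+\tfrac12\,\Exp_{v}\,\nu(t,b^v_1,\dots,b^v_k)\,.
\]
By~\eqref{eq:blocks} and the second property of $\nu$,
\begin{equation}\label{eq:testlower}
\test{x}\ge\tfrac12\,\Exp_v\|a_v\|_1
+\tfrac12\,\Exp_v\max\Big\{|t|,\tfrac1{16}\sqrt{g^*(v)}\Big\}\,.
\end{equation}
We have $\|a_v\|_1\ge|t|$ by~\eqref{eq:mass}, and $g^*(v)\ge\Exp[g]$ because $V$ is a
block. Hence
\begin{equation}\label{eq:crude}
\test{x}\ge|t|\qquad\text{and}\qquad
\test{x}\ge\tfrac12|t|+\tfrac1{32}\sqrt{\Exp[g]}\,.
\end{equation}
Let $\rho$ be the least nonnegative constant with $\euc{x}\le\rho\,\test{x}$ for all
$x\in\mathcal H$. From~\eqref{eq:crude} we get $\euc{x}^2\le\frac54\test{x}^2$, so
$\rho\le2$ for every instance. The theorem rests on two lemmas, proved in the next two
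subsections.

\begin{lemma}[Completeness]\label{lem:complete}
For a YES instance, $\rho\ge\sqrt{1+\theta^2}/(1+\eps)$.
\end{lemma}

\begin{lemma}[Soundness]\label{lem:sound}
For a NO instance, $\rho\le\sqrt\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $k=O(\log n)$, we can compute an $\ell_1$-program for $\test{\cdot}$ in polynomial
time. Let $\mathcal Z$ be the space of pairs $(x,z)$ that satisfy the equations of the
program together with~\eqref{eq:mass} and~\eqref{eq:edge}. Use Gaussian elimination to
parametrize $\mathcal Z$ by a rational linear map, and compute a rational number $\tau$
with $\sqrt{n\beta}\le\tau\le(1+\eps)\sqrt{n\beta}$.

In this parametrization, let $A$ be the matrix that sends $(x,z)$ to the concatenation of
the $n$ vectors $(t,\theta a_v)$, which has Euclidean norm $\sqrt n\,\euc{x}$. Let $B$ send
$(x,z)$ to $(\tau\phi_i(x,z))_i$. For each $x\in\mathcal H$, the infimum over $z$ of the
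$\ell_1$ norm of this vector is $\tau\test{x}$. Therefore
\[
\opt(A,B)=\sqrt n\,\rho/\tau\,.
\]
This is always at most $2$. For a NO instance it is at most $1$, by
Lemma~\ref{lem:sound}. For a YES instance Lemma~\ref{lem:complete} shows that it is at
least
\[
c=\frac1{(1+\eps)^2}\sqrt{\frac{1+\theta^2}{\beta}}\,.
\]
Finally, $c>1$ because $(1+\theta^2)/\beta=1+2^{-15}/\beta>1+2^{-16}>(1+\eps)^4$.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $\Lambda$ satisfy every edge. Put $t=1$ and let $a_v$ be the standard basis vector
$e_{\Lambda(v)}$. Then~\eqref{eq:mass} and~\eqref{eq:edge} hold, and both $g$ and $g^*$
are identically $1$. Thus $\euc{x}=\sqrt{1+\theta^2}$. By~\eqref{eq:blocks} each $b^v_j$
has length at most $1$, so the first property of $\nu$ gives $\test{x}\le1+\eps$.
\end{proof}

\subsection{Soundness}

We bound $\Exp[g]$ by treating separately the vertices with $g(v)>\lambda$ and those with
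$g(v)\le\lambda$. The former are controlled by the maximal function, through a dyadic form
of the inequality of Stein~\cite{Stein}.

\begin{proposition}\label{prop:spikes}
If $\Exp[g]\le\lambda$, then
$\Exp[g\,\ind_{g>\lambda}]\le3\lambda\Pr[g^*>\lambda]$.
\end{proposition}

\begin{proof}
Call a block of any of the partitions \emph{heavy} if the average of $g$ on it exceeds
$\lambda$. Any two blocks are nested or disjoint, so the heavy blocks that are maximal
under inclusion partition the set $\{g^*>\lambda\}$. This set contains $\{g>\lambda\}$,
because singletons are blocks. Let $I$ be a maximal heavy block. By assumption $I\ne V$, so
$I$ arose by splitting a strictly larger block $J$. The block $J$ is not heavy and
$|J|\le3|I|$. Hence
\[
\sum_{v\in I}g(v)\le\sum_{v\in J}g(v)\le\lambda|J|\le3\lambda|I|\,.
\]
Summing over the maximal heavy blocks and dividing by $n$ gives the claim.
\end{proof}

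For the remaining vertices we use the Label Cover constraints. When $t=1$, define
$u(v)=\|a_v\|_1-1$, which is nonnegative by~\eqref{eq:mass}.

\begin{proposition}\label{prop:bulk}
For a NO instance and any $x\in\mathcal H$ with $t=1$, we have
$\Exp[g\,\ind_{g\le\lambda}]\le\frac78+\lambda\Exp[u]$.
\end{proposition}

\begin{proof}
Call $v$ \emph{decided} if $\|a_v-e_i\|_1<1$ for some $i\in[L]$, and in that case let
$\Lambda(v)$ be such an~$i$. Let $U$ be the set of undecided vertices, and label them
arbitrarily.

Consider an edge $e=(v,w)$ with both endpoints decided. Summing the coordinates of a vector
over the fibers of $\pi_{ev}$ or $\pi_{ew}$ does not increase its $\ell_1$ norm.
By~\eqref{eq:edge}, these two operations send $a_v$ and $a_w$ to the same vector in
$\R^{L'}$. That vector is at $\ell_1$ distance less than $1$ from both
$e_{\pi_{ev}(\Lambda(v))}$ and $e_{\pi_{ew}(\Lambda(w))}$. Distinct basis vectors are at
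distance $2$, so $\Lambda$ satisfies $e$. It follows that more than half of the edges meet
$U$. Since $G$ is regular, $|U|\ge n/4$.

It now suffices to prove that for every vertex $v$,
\begin{equation}\label{eq:local}
g(v)\,\ind_{g(v)\le\lambda}\le1-\tfrac12\ind_{v\in U}+\lambda u(v)\,,
\end{equation}
since averaging over $v$ gives the proposition. Write $a=a_v$ and $u=u(v)$. If $u\ge1$,
then~\eqref{eq:local} holds because its left-hand side is at most $\lambda$. Suppose that
$u<1$. Then $g(v)\le\|a\|_1^2\le1+3u$, which settles the case $v\notin U$.

If $v\in U$, let $\mu=a(i)$ be the largest coordinate of $a$. It is positive, and
\[
1\le\|a-e_i\|_1=|1-\mu|+1+u-\mu\,.
\]
For $\mu>1$ the right-hand side would be $u<1$. So $\mu\le1$, and the inequality gives
$\mu\le(1+u)/2$. The negative coordinates of $a$ sum to $-u/2$, and therefore
$\|a\|_\infty\le(1+u)/2$. We conclude that
\[
g(v)\le\|a\|_\infty\|a\|_1\le\tfrac12(1+u)^2\le\tfrac12+\tfrac32u\,.\qedhere
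\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $x\in\mathcal H$ and $D=\test{x}$. If $t=0$, then~\eqref{eq:crude} gives
$\euc{x}\le32\theta D\le D$. Otherwise we may rescale $x$ so that $t=1$, and then $D\ge1$.
We claim that
\begin{equation}\label{eq:energy}
\Exp[g]\le\tfrac78+3\lambda(D^2-1)\,.
\end{equation}

Suppose first that $\Exp[g]>\lambda=32^2$. Then~\eqref{eq:crude} gives $D>3/2$ and
\[
\Exp[g]\le\lambda\big(D-\tfrac12\big)^2\le\lambda(D^2-1)\,.
\]
Suppose next that $\Exp[g]\le\lambda$. The maximum in~\eqref{eq:testlower} is at least $1$
for every $v$, and at least $2$ when $g^*(v)>\lambda$. Hence
\[
\Exp[u]+\Pr[g^*>\lambda]\le2(D-1)\le D^2-1\,.
\]
Adding the bounds of Propositions~\ref{prop:spikes} and~\ref{prop:bulk} now
gives~\eqref{eq:energy}.

Since $3\lambda\theta^2\le1\le\beta$, we obtain
\[
\euc{x}^2=1+\theta^2\,\Exp[g]\le\beta+(D^2-1)\le\beta D^2\,.\qedhere
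\]
\end{proof}

\section{The scalar case}\label{sec:scalar}

When $d=1$, the $\ell_\infty$ norm on $\R^{k+1}$ has all three properties required in
Theorem~\ref{thm:general}. This is the familiar fact that the cube is a linear image of a
cross-polytope.

\begin{lemma}\label{lem:cube}
An $\ell_1$-program for the $\ell_\infty$ norm on $\R^r$ can be computed in time
$2^{O(r)}$.
\end{lemma}

\begin{proof}
Introduce a variable $z_w$ for each $w\in\{-1,1\}^r$. We claim that
\[
\|x\|_\infty=\min\Big\{\sum_w|z_w|:\ \sum_wz_w\,w=x\Big\}\,.
\]
Any feasible $z$ satisfies $|x_i|\le\sum_w|z_w|$ for all $i$. Conversely, for $x\ne0$ the
vector $x/\|x\|_\infty$ is a convex combination of the vertices of the cube, which gives a
feasible $z$ with $\sum_w|z_w|=\|x\|_\infty$.
\end{proof}

\section{The Euclidean case}\label{sec:euclid}

We now construct the test for arbitrary $d$.

\begin{lemma}\label{lem:test}
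Fix $\eps\in(0,1/4]$. For all positive integers $k,d$ there is a norm $\nu$ on
$\R\times(\R^d)^k$ such that
\[
\max\Big\{|t|,\ \tfrac18\max_j\|b_j\|_2\Big\}\le\nu(t,b_1,\dots,b_k)\le
(1+\eps)\max\Big\{|t|,\ \max_j\|b_j\|_2\Big\}\,,
\]
and an $\ell_1$-program for $\nu$ can be computed in time $2^{O(k)}\mathrm{poly}(d)$.
\end{lemma}

The plan is to represent each $b_j$ by a function and to apply Lemma~\ref{lem:cube}
pointwise. Let $\Omega=\{1,\ii,-1,-\ii\}^m$, and let $\mathcal M$ be the space of functions
$f:\Omega\to\C$ of the form
\begin{equation}\label{eq:martingale}
f(\omega)=\sum_{l=1}^m\omega_l\,h_l(\omega_1,\dots,\omega_{l-1})\,,
\end{equation}
where the $h_l$ are arbitrary complex-valued functions. These are discrete \emph{analytic
martingales}. Define $Q:\mathcal M\to\C^m$ by $(Qf)_l=\Exp[\overline{\omega_l}f]$. Each
$\omega_l$ has mean zero and is independent of the earlier coordinates, so
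$(Qf)_l=\Exp[h_l]$.

The following lemma is the form of Paley's theorem~\cite{Paley} that we need. Its first
part is the complex convexity argument of Davis, Garling, and
Tomczak-Jaegermann~\cite{DGT}, and its second part is the Rudin--Shapiro recursion as used
by Fournier~\cite{Fournier}. We include both proofs.

\begin{lemma}\label{lem:paley}
Every $f\in\mathcal M$ satisfies $\|Qf\|_2\le2\,\Exp|f|$. Moreover, for every $y\in\R^m$
there is an $f\in\mathcal M$ with $Qf=y$ and $|f(\omega)|\le2\|y\|_2$ for all
$\omega\in\Omega$.
\end{lemma}

The first part rests on a two-term inequality. It fails for real signs, which is why we use
fourth roots of unity.

\begin{proposition}\label{prop:convex}
For $a,b\in\C$ and $\zeta$ uniform in $\{1,\ii,-1,-\ii\}$, we have
$\Exp|a+\zeta b|\ge\big(|a|^2+|b|^2/4\big)^{1/2}$.
\end{proposition}

\begin{proof}
Let $p=(|a+b|+|a-b|)/2$ and $p'=(|a+\ii b|+|a-\ii b|)/2$. Both are at least $|a|$, so we can
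write $p^2=|a|^2+s^2$ and $p'^2=|a|^2+s'^2$ with $s,s'\ge0$. Expanding the squares gives
\[
p^2+p'^2=|a|^2+|b|^2+\tfrac12\big(|a^2-b^2|+|a^2+b^2|\big)\ge2|a|^2+|b|^2\,.
\]
Hence $s+s'\ge(s^2+s'^2)^{1/2}\ge|b|$. By the triangle inequality in the plane,
\[
\Exp|a+\zeta b|=\frac{p+p'}2\ge\Big(|a|^2+\Big(\frac{s+s'}2\Big)^2\Big)^{1/2}
\ge\Big(|a|^2+\frac{|b|^2}4\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paley}]
Let $f_l$ be the sum of the first $l$ terms in~\eqref{eq:martingale}. Apply
Proposition~\ref{prop:convex} to the average over $\omega_l$, and then Jensen's inequality
for the Euclidean norm on $\R^2$. This gives
\[
\Exp|f_l|\ge\Exp\Big[\big(|f_{l-1}|^2+\tfrac14|h_l|^2\big)^{1/2}\Big]
\ge\Big(\big(\Exp|f_{l-1}|\big)^2+\tfrac14\big(\Exp|h_l|\big)^2\Big)^{1/2}.
\]
By induction, $(\Exp|f|)^2\ge\frac14\sum_l(\Exp|h_l|)^2\ge\frac14\|Qf\|_2^2$.

For the second part we may assume that $\|y\|_2=1$. Put $F_0=0$ and $H_0=1$, and for
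$l\in[m]$ let
\[
F_l=F_{l-1}+y_l\,\omega_lH_{l-1}\,,\qquad
H_l=H_{l-1}-y_l\,\overline{\omega_l}F_{l-1}\,.
\]
Both $F_l$ and $H_l$ depend only on $\omega_1,\dots,\omega_l$. Thus $f=F_m$ has the
form~\eqref{eq:martingale} with $h_l=y_lH_{l-1}$. We also have
$\Exp[H_l]=\Exp[H_{l-1}]=\dots=1$, and so $Qf=y$. When $|F_l|^2$ and $|H_l|^2$ are
expanded, their cross terms are $2y_l\Re(\overline{F_{l-1}}\omega_lH_{l-1})$ and its
negative. Therefore
\[
|F_l|^2+|H_l|^2=(1+y_l^2)\big(|F_{l-1}|^2+|H_{l-1}|^2\big)\,,
\]
and $|f|^2\le\prod_l(1+y_l^2)\le\exp(1)<4$ everywhere.
\end{proof}

The set $\Omega$ has size $4^m$, so we can only afford $m=O(k)$. To get there we first
shorten the vectors, using the sketch of Alon, Matias, and Szegedy~\cite{AMS}.

\begin{proposition}\label{prop:sketch}
If $m$ is a perfect square, one can list in time $\mathrm{poly}(m,d)$ a multiset
$\mathcal S$ of rational $m\times d$ matrices such that for every $b\in\R^d$,
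\[
\Exp_{S\in\mathcal S}\Big[\big(\|Sb\|_2-\|b\|_2\big)^2\Big]\le\frac2m\,\|b\|_2^2\,.
\]
\end{proposition}

\begin{proof}
Let the $md$ entries of $\sqrt m\,S$ be $4$-wise independent signs, and assume that
$\|b\|_2=1$. We have $(\|Sb\|_2-1)^2\le(\|Sb\|_2^2-1)^2$. The right-hand side is a
polynomial of degree four in the signs, so we may compute its expectation as if they were
independent. In that case $\|Sb\|_2^2$ is the average of $m$ independent variables, each
with mean $1$ and variance at most $2$ by~\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $m$ be the least perfect square with $m\ge2k/\eps^2$. For $t\in\R$ and
$y_1,\dots,y_k\in\R^m$ define
\[
\nu_0(t,y_1,\dots,y_k)=\inf\ \Exp_{\omega\in\Omega}
\Big\|\Big(t,\ \tfrac12\Re f_1(\omega),\ \tfrac12\Im f_1(\omega),\ \dots,\
\tfrac12\Re f_k(\omega),\ \tfrac12\Im f_k(\omega)\Big)\Big\|_\infty\,,
\]
where the infimum is over $f_1,\dots,f_k\in\mathcal M$ with $Qf_j=y_j$ for all $j$. For any
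such functions the expectation is at least $|t|$. By the first part of
Lemma~\ref{lem:paley}, for each $j$ it is also at least
\[
\frac{\Exp|f_j|}{2\sqrt2}\ge\frac{\|y_j\|_2}{4\sqrt2}\ge\frac{\|y_j\|_2}6\,.
\]
Choosing the $f_j$ as in the second part of that lemma gives an upper bound, and altogether
\begin{equation}\label{eq:nu0}
\max\Big\{|t|,\ \tfrac16\max_j\|y_j\|_2\Big\}\le\nu_0(t,y_1,\dots,y_k)\le
\max\Big\{|t|,\ \max_j\|y_j\|_2\Big\}\,.
\end{equation}
Being a quotient of a norm, $\nu_0$ is a norm. With $\mathcal S$ as in
Proposition~\ref{prop:sketch}, define
\[
\nu(t,b_1,\dots,b_k)=\Exp_{S\in\mathcal S}\ \nu_0(t,Sb_1,\dots,Sb_k)\,.
\]

For the lower bound, \eqref{eq:nu0} gives $\nu\ge|t|$. Together with
Proposition~\ref{prop:sketch} it also gives, for each $j$,
\[
\nu(t,b_1,\dots,b_k)\ge\tfrac16\,\Exp\|Sb_j\|_2
\ge\tfrac16\big(1-\sqrt{2/m}\big)\|b_j\|_2\ge\tfrac18\|b_j\|_2\,,
\]
because $\sqrt{2/m}\le\eps\le1/4$. In particular, $\nu$ is a norm. For the upper bound, let
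$R=\max\{|t|,\max_j\|b_j\|_2\}$. By~\eqref{eq:nu0} and Proposition~\ref{prop:sketch},
\begin{align*}
\nu(t,b_1,\dots,b_k)
&\le R+\Exp\max_j\big|\|Sb_j\|_2-\|b_j\|_2\big|\\
&\le R+\Big(\sum_{j=1}^k\Exp\Big[\big(\|Sb_j\|_2-\|b_j\|_2\big)^2\Big]\Big)^{1/2}
\le R\big(1+\sqrt{2k/m}\big)\le(1+\eps)R\,.
\end{align*}

It remains to give the program. For $\nu_0$, take as auxiliary variables the real and
imaginary parts of all values of the functions $h_l$ in the
representation~\eqref{eq:martingale} of each $f_j$. The numbers $\Re f_j(\omega)$ and
$\Im f_j(\omega)$ are rational linear forms in these variables, and the conditions
$Qf_j=y_j$ are rational homogeneous linear equations. The objective is an average of $4^m$
copies of the $\ell_\infty$ norm on $\R^{2k+1}$. By Lemma~\ref{lem:cube} we obtain a program
for $\nu_0$ in time $2^{O(m+k)}=2^{O(k)}$. Averaging over $\mathcal S$ multiplies this by
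$\mathrm{poly}(k,d)$.
\end{proof}

Lemma~\ref{lem:test} verifies the hypothesis of Theorem~\ref{thm:general}, whose conclusion
we may now use.

\section{Ratios of norms versus distortion}\label{sec:ratio}

To prove Theorems~\ref{thm:main} and~\ref{thm:large} we amplify the gap and then merge $A$
and $B$ into a single subspace. Amplification uses the standard tensorization argument for
hypercontractive norms~\cite{Beckner}, which plays the same role in~\cite{BBHKSZ,BGGLT}.

\begin{lemma}\label{lem:tensor}
If $\rho=\opt(A,B)$ and $\rho'=\opt(A',B')$ are finite, then
$\opt(A\otimes A',B\otimes B')=\rho\rho'$.
\end{lemma}

\begin{proof}
Vectors of the form $z\otimes z'$ show that the left-hand side is at least $\rho\rho'$. For
the other direction, view a vector in the tensor product as a matrix $Z$ and let
$Y=BZA'^{\mathsf T}$. Then
\[
\Big(\sum_{i,j}(AZA'^{\mathsf T})_{ij}^2\Big)^{1/2}
\le\rho\Big(\sum_j\Big(\sum_i|Y_{ij}|\Big)^2\Big)^{1/2}
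\le\rho\sum_i\Big(\sum_jY_{ij}^2\Big)^{1/2}
\le\rho\rho'\sum_{i,j}\big|(BZB'^{\mathsf T})_{ij}\big|\,.
\]
The first step applies the definition of $\rho$ to each column of $ZA'^{\mathsf T}$. The
second is Minkowski's inequality. The third applies the definition of $\rho'$ to each row
of $BZ$.
\end{proof}

For a subspace $X\subseteq\R^N$, let $R_q(X)$ be the least $R\ge0$ such that
$\|y\|_q\le R\|y\|_1$ for all $y\in X$. Thus $\Delta(X)=\sqrt N\,R_2(X)$. We state the
merging step for a general exponent.

\begin{lemma}\label{lem:merge}
Fix $q\in(1,\infty)$. Let $A,B$ be rational matrices, where $A$ has $h$ rows, and let $\rho$
be the least nonnegative constant with $\|Az\|_q\le\rho\|Bz\|_1$ for all $z$. Given $A$,
$B$, and a positive integer $U\ge\rho$, one can construct, in time polynomial in $U$ and the
size of $(A,B)$, a subspace $X$ with
\[
\tfrac12\alpha\rho\le R_q(X)\le\alpha(\rho+1)\,,\qquad\text{where }\alpha=\frac1{Uh}\,.
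\]
\end{lemma}

\begin{proof}
Let $T=(Uh)^{\lceil q/(q-1)\rceil}$, so that $T^{1/q-1}\le\alpha$. Let $X$ consist of the
vectors
\[
y=\big(\alpha Az,\ \underbrace{Bz/T,\ \dots,\ Bz/T}_{T\text{ times}}\big)\,.
\]
Since $\alpha\|Az\|_1\le\alpha h\|Az\|_q\le\|Bz\|_1$, we have
$\|Bz\|_1\le\|y\|_1\le2\|Bz\|_1$. The $T$ repeated blocks together have $\ell_q$ norm
$T^{1/q-1}\|Bz\|_q\le\alpha\|Bz\|_1$, so
$\alpha\|Az\|_q\le\|y\|_q\le\alpha\|Az\|_q+\alpha\|Bz\|_1$. The two bounds on $R_q(X)$
follow.
\end{proof}

\begin{proposition}\label{prop:gap}
Fix $\eta\in(0,1]$ and let $c>1$ be as in Theorem~\ref{thm:general}. Given a Label Cover
instance of size $s$ and a positive integer $r$, one can compute in time $s^{O(r)}$ a
rational $\alpha>0$ and a nonzero subspace $X\subseteq\R^N$ of codimension at most $N^\eta$,
such that $R_2(X)\ge\alpha c^r/2$ for YES instances and $R_2(X)\le2\alpha$ for NO instances.
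\end{proposition}

\begin{proof}
Take the pair given by Theorem~\ref{thm:general} and let $(A,B)$ be its $r$th tensor power.
By Lemma~\ref{lem:tensor}, $\opt(A,B)$ lies in $[c^r,2^r]$ for YES instances and is at most
$1$ for NO instances. Lemma~\ref{lem:merge} with $q=2$ and $U=2^r$ gives $\alpha$ and a
subspace $X_0\subseteq\R^{N_0}$ that satisfies the stated bounds on $R_2$.

To make the codimension small, we append the kernel of a matrix of DeVore~\cite{DeVore}. Let
$\ell=\lceil3/\eta\rceil$ and let $P$ be the least power of two with
$P\ge\max\{N_0,\ell/\alpha^2\}$. Let $\Phi$ be the $0$-$1$ matrix with $P^2$ rows and
$P^{\ell+1}$ columns whose columns are the indicator vectors of the graphs, in $\F_P^2$, of
the polynomials of degree at most $\ell$. Each column has $P$ ones, and distinct columns
have inner product at most $\ell$. For $y\in\ker\Phi$ it follows that
\[
0=\|\Phi y\|_2^2\ge P\|y\|_2^2-\ell\|y\|_1^2\,,
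\]
and so $R_2(\ker\Phi)\le\alpha$.

Let $X=X_0\oplus\ker\Phi$, a nonzero subspace of $\R^N$ with $N=N_0+P^{\ell+1}$. Its
codimension is at most $N_0+P^2\le P^3\le N^\eta$. On this direct sum the $\ell_1$ norm is
additive and the $\ell_2$ norm is subadditive. Hence
$R_2(X)=\max\{R_2(X_0),R_2(\ker\Phi)\}$, and both bounds are preserved.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:large}]
By Proposition~\ref{prop:gap}, approximating $\Delta(X)$ to within a factor less than
$c^r/4$ distinguishes the two cases of Theorem~\ref{thm:lc}. Taking $r$ to be a large
constant proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:large} take $\eta=1$, so that $\log N\le C_0r\log s$ for an absolute
constant $C_0\ge1$. Let $\delta\in(0,1)$. With $r=\lceil(\log s)^{2/\delta}\rceil$ the
reduction runs in quasi-polynomial time and $(\log N)^{1-\delta}=o(r)$. This proves the
first statement.

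With $r=\lceil s^\delta\rceil$ the reduction runs in time $2^{O(s^\delta\log s)}$ and
$\log N/\log\log N=O(r/\delta)$. Thus, if $\gamma$ is a sufficiently small multiple of
$\delta$, then $N^{\gamma/\log\log N}<c^r/4$ for large $s$. If this factor could be achieved
in polynomial time for every $\gamma>0$, then for every $\delta>0$ an $\NP$-hard problem
could be solved in time $2^{O(s^\delta\log s)}$. This proves the second statement.
\end{proof}

\subsection{Other exponents}

The value $R_\infty(X)$ can be computed by solving $N$ linear programs. The exponents
strictly between $1$ and $\infty$ behave like $q=2$.

\begin{theorem}
For any rational $q>1$ and any constant $K\ge1$ it is $\NP$-hard to approximate $R_q(X)$ to
within a factor $K$.
\end{theorem}

\begin{proof}
Let $(A,B)$ be the tensor power from the proof of Proposition~\ref{prop:gap}, with $r$
constant, and suppose that $A$ has $h$ rows. Fix an even $\ell\ge\max\{q,4\}$. Let the rows
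of a matrix list an $\ell$-wise independent multiset in $\{-1,1\}^h$, of size $J$, and let
$\Gamma$ be this matrix multiplied by a rational number within a factor two of $J^{-1/q}$.
By~\eqref{eq:moments} there is an integer $C$, depending only on $q$, such that
$\|x\|_2/C\le\|\Gamma x\|_q\le C\|x\|_2$ for all $x$. Apply Lemma~\ref{lem:merge} to
$(\Gamma A,B)$ with $U=C2^r$. The resulting subspace has $R_q(X)\ge\alpha c^r/(2C)$ for YES
instances and $R_q(X)\le\alpha(C+1)$ for NO instances. For large $r$ the ratio of these
bounds exceeds $K$.
\end{proof}

\section{Distortion versus fitting}\label{sec:fit}

We finish with the reductions to the problems~\eqref{eq:fit} and~\eqref{eq:lra}. The first
one is exact.

\begin{proof}[Proof of Theorem~\ref{thm:fit}]
Given a nonzero subspace $X\subseteq\R^N$, let $\Pi$ be the orthogonal projection onto it.
This is a rational matrix that can be computed in polynomial time. Let $B$ be the
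$2N\times N$ matrix obtained by stacking $\Pi$ on top of $N(I-\Pi)$, and let
$w=\sqrt N/\Delta(X)$. Since $w\le N$, every $x\in\R^N$ satisfies
\[
\|Bx\|_1=\|\Pi x\|_1+N\|(I-\Pi)x\|_1\ge w\|\Pi x\|_2+w\|(I-\Pi)x\|_2\ge w\|x\|_2\,.
\]
Equality holds for a maximizer in~\eqref{eq:distortion}. Hence $\fit(B)=\sqrt N/\Delta(X)$,
and Theorem~\ref{thm:main} applies.
\end{proof}

For low-rank approximation we embed the rows of $B$ into $\ell_1$. The difficulty is that
the rows of the approximating matrix need not lie in the image of the embedding. We handle
this with an argument that goes back to Krein, Krasnosel'ski\u{\i}, and Milman~\cite{KKM}.
It uses the Borsuk--Ulam theorem, which says that a continuous odd map from the unit sphere
of $\R^d$ to a real vector space of dimension less than $d$ has a zero.

\begin{lemma}\label{lem:lra}
Let $B$ be a real matrix with $d$ columns. Let $\Gamma\in\{-1,1\}^{J\times d}$ be a matrix
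whose rows list a $4$-wise independent multiset, and let $M=B\Gamma^{\mathsf T}/J$. Then
\[
\tfrac12\,\fit(B)\le\lra(M,d-1)\le\fit(B)\,.
\]
\end{lemma}

\begin{proof}
Let $x$ be a unit vector attaining~\eqref{eq:fit}. The matrix
$M'=B(I-xx^{\mathsf T})\Gamma^{\mathsf T}/J$ has rank at most $d-1$, and
$M-M'=(Bx)(\Gamma x)^{\mathsf T}/J$. The absolute values of its entries sum to
$\|Bx\|_1\|\Gamma x\|_1/J$, which is at most $\fit(B)$ by~\eqref{eq:moments}.

Conversely, let $M'$ be any matrix of rank at most $d-1$. Define
$\psi(u)=\max\{-1,\min\{1,4u\}\}$. This function is continuous and odd, and it satisfies
$u\,\psi(u)\ge|u|-1/16$ for all real $u$. Applying $\psi$ coordinatewise, we obtain a
continuous odd map $x\mapsto M'\psi(\Gamma x)$ from the unit sphere of $\R^d$ to the column
space of $M'$. Let $x$ be a zero of this map and put $y=\psi(\Gamma x)\in[-1,1]^J$.
By~\eqref{eq:moments},
\[
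\frac{\|\Gamma^{\mathsf T}y\|_2}J\ge\frac{\langle y,\Gamma x\rangle}J
\ge\frac{\|\Gamma x\|_1}J-\frac1{16}\ge\frac1{\sqrt3}-\frac1{16}>\frac12\,.
\]
Since $M'y=0$ and $\|y\|_\infty\le1$, we conclude that
\[
\sum_{i,j}|M_{ij}-M'_{ij}|\ge\|(M-M')y\|_1
=\big\|B(\Gamma^{\mathsf T}y/J)\big\|_1\ge\tfrac12\,\fit(B)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lra}]
The matrix $M$ of Lemma~\ref{lem:lra} can be computed from $B$ in polynomial time. An
approximation of $\lra(M,d-1)$ to within a factor $K$ gives an approximation of $\fit(B)$ to
within a factor $2K$, which is $\NP$-hard by Theorem~\ref{thm:fit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABI}
N.~Alon, L.~Babai, and A.~Itai:
A fast and simple randomized parallel algorithm for the maximal independent set problem.
\emph{J. Algorithms} 7, 1986.

\bibitem{AMS}
N.~Alon, Y.~Matias, and M.~Szegedy:
The space complexity of approximating the frequency moments.
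\emph{J. Comput. System Sci.} 58, 1999.

\bibitem{BBBKLW}
F.~Ban, V.~Bhattiprolu, K.~Bringmann, P.~Kolev, E.~Lee, and D.~P. Woodruff:
A PTAS for $\ell_p$-low rank approximation.
In \emph{Proc. SODA}, 2019.

\bibitem{BBHKSZ}
B.~Barak, F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~A. Kelner, D.~Steurer, and Y.~Zhou:
Hypercontractivity, sum-of-squares proofs, and their applications.
In \emph{Proc. STOC}, 2012.

\bibitem{Beckner}
W.~Beckner:
Inequalities in Fourier analysis.
\emph{Ann. of Math.} 102, 1975.

\bibitem{Bha}
V.~Bhattiprolu:
Inapproximability of $\ell_1\to\ell_2$ subspace distortion.
arXiv:2611.22531, 2026.

\bibitem{BGGLT}
V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee, and M.~Tulsiani:
Inapproximability of matrix $p\to q$ norms.
\emph{SIAM J. Comput.} 52, 2023.

\bibitem{BGLR}
V.~Bhattiprolu, V.~Guruswami, E.~Lee, and X.~Ren:
Inapproximability of finding sparse vectors in codes, subspaces, and lattices.
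In \emph{Proc. FOCS}, 2025.

\bibitem{BRS}
J.~Bri\"et, O.~Regev, and R.~Saket:
Tight hardness of the non-commutative Grothendieck problem.
\emph{Theory of Computing} 13(15), 2017. Preliminary version in FOCS'15.

\bibitem{CW}
K.~L. Clarkson and D.~P. Woodruff:
Input sparsity and hardness for robust subspace approximation.
In \emph{Proc. FOCS}, 2015.

\bibitem{DGT}
W.~J. Davis, D.~J.~H. Garling, and N.~Tomczak-Jaegermann:
The complex convexity of quasi-normed linear spaces.
\emph{J. Funct. Anal.} 55, 1984.

\bibitem{DTV}
A.~Deshpande, M.~Tulsiani, and N.~K. Vishnoi:
Algorithms and hardness for subspace approximation.
In \emph{Proc. SODA}, 2011.

\bibitem{DeVore}
R.~A. DeVore:
Deterministic constructions of compressed sensing matrices.
\emph{J. Complexity} 23, 2007.

\bibitem{FLM}
T.~Figiel, J.~Lindenstrauss, and V.~D. Milman:
The dimension of almost spherical sections of convex bodies.
\emph{Acta Math.} 139, 1977.

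\bibitem{Fournier}
J.~J.~F. Fournier:
An interpolation problem for coefficients of $H^\infty$ functions.
\emph{Proc. Amer. Math. Soc.} 42, 1974.

\bibitem{GV}
N.~Gillis and S.~A. Vavasis:
On the complexity of robust PCA and $\ell_1$-norm low-rank matrix approximation.
\emph{Math. Oper. Res.} 43, 2018.

\bibitem{GLR}
V.~Guruswami, J.~R. Lee, and A.~Razborov:
Almost Euclidean subspaces of $\ell_1^N$ via expander codes.
\emph{Combinatorica} 30, 2010.

\bibitem{GRSW}
V.~Guruswami, P.~Raghavendra, R.~Saket, and Y.~Wu:
Bypassing UGC from some optimal geometric inapproximability results.
\emph{ACM Trans. Algorithms} 12(1), 2016.

\bibitem{Kashin}
B.~S. Kashin:
Diameters of some finite-dimensional sets and classes of smooth functions.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41, 1977.

\bibitem{KT}
B.~S. Kashin and V.~N. Temlyakov:
A remark on compressed sensing.
\emph{Math. Notes} 82, 2007.

\bibitem{KKM}
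M.~G. Krein, M.~A. Krasnosel'ski\u{\i}, and D.~P. Milman:
On the defect numbers of linear operators in a Banach space and on some geometric
questions (Russian).
\emph{Sb. Trudov Inst. Mat. Akad. Nauk Ukr. SSR} 11, 1948.

\bibitem{Paley}
R.~E.~A.~C. Paley:
On the lacunary coefficients of power series.
\emph{Ann. of Math.} 34, 1933.

\bibitem{SWZ}
Z.~Song, D.~P. Woodruff, and P.~Zhong:
Low rank approximation with entrywise $\ell_1$-norm error.
In \emph{Proc. STOC}, 2017.

\bibitem{Stein}
E.~M. Stein:
Note on the class $L\log L$.
\emph{Studia Math.} 32, 1969.

\end{thebibliography}

\end{document}
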